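# The null distribution of the multiscale scan statistic for general noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one formula for the asymptotic distribution of the maximal standardized sum over all boxes of an i.i.d. array. It holds in every dimension and for every finite-variance law for which the statistic is of order $\sqrt{\log n}$. We deduce a necessary and sufficient condition for Gaussian critical values to be asymptotically correct. We also show that, for lattice noise, the existence of a limit law can depend on an irrationality condition. For arbitrary finite-variance noise, the only possible limits are Gumbel and Fréchet, and a Fréchet limit occurs only under regular variation.

## 1. The problem and earlier work

Let $(X_z)_{z\in\mathbb Z^d}$ be i.i.d. copies of $X$. Throughout, $EX=0$ and $0<\sigma^2=EX^2<\infty$. A *box* is a product of $d$ integer intervals. Put $S(I)=\sum_{z\in I}X_z$, $Z(I)=S(I)/\sqrt{|I|}$ and $N=n^d$, and let $\bar X$ be the mean over the cube $(0,n]^d$. We study the maxima over boxes
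$$M_n=\max_{I\subseteq(0,n]^d}Z(I),\qquad T_n=\max_{I\subsetneq(0,n]^d}\frac{S(I)-|I|\bar X}{\sqrt{|I|(1-|I|/N)}}.$$
For $d=1$, $T_n$ is the classical statistic for an epidemic change in the mean. Finding its null distribution is a problem raised by Csörgő and Horváth [1], and it is the stated goal of Mikosch and Račkauskas [2].

Write $S_k$ for a sum of $k$ independent copies of $X$, and set
$$\varphi(t)=\log Ee^{tX},\qquad \varphi^*(s)=\sup_{t\ge0}(st-\varphi(t)),\qquad m=\sup_{t>0}\frac{2\varphi(t)}{t^2}\in[\sigma^2,\infty].$$
We have $m<\infty$ exactly when $Ee^{cX_+^2}<\infty$ for some $c>0$. The best earlier results known to me are these.

* **First order.** Under exponential moment conditions, $M_n^2/(2\log N)\to m$ almost surely (Shao [3] for $d=1$; Kabluchko and Munk [4] for all $d$).
* **Gaussian noise.** The limit is Gumbel (Siegmund and Venkatraman [5] for $d=1$; Kabluchko [6] for all $d$).
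* **Regularly varying noise, $d=1$.** The limit is Fréchet [2].
* **Light tails, $d=1$.** Kabluchko and Wang [7] assume exponential moments on both sides. They prove Gumbel limits when $\varphi(t)/t^2$ has a well-separated maximum, either at $0$ or, for non-lattice $X$, at a positive point. For lattice $X$ in the latter case they prove tightness, and they state their belief that convergence fails. They also show that a single observation dominates when $-\log P(X>y)\sim cy^\alpha$ with $1\le\alpha<2$.

For $d\ge2$, I know of no limit law for $M_n$ with non-Gaussian noise. Related invariance principles exclude small boxes or change the weights [8, 9].

## 2. Results

If $m<\infty$, rescale $X$ so that $m=1$. For $s>0$ and $w\in\mathbb N$ define
$$\theta(s,w)=\exp\Big(-\sum_{k\ge1}\frac1k\,E\min\{1,e^{sS_{kw}-kws^2/2}\}\Big).$$
To a level $x\ge1$ and a *shape* (vector of side lengths) $\ell\in\mathbb N^d$ we always attach the notation
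$$V=\ell_1\cdots\ell_d,\quad s=\frac{x}{\sqrt V},\quad w_i=\frac V{\ell_i},\quad p_V(x)=P(S_V>x\sqrt V),\quad \Theta_\ell=\prod_{i=1}^d\theta(s,w_i)^2 .$$

**Theorem 1 (general formula).** Let $m=1$ and $\Lambda(x)=\sum_{\ell\in\mathbb N^d}\Theta_\ell\,p_V(x)$. Then
$$\sup_{x\ge1}\big|P(M_n\le x)-e^{-N\Lambda(x)}\big|\longrightarrow0 .$$

No assumption is made on lattice structure, on regularity of the tails, or on whether and where the supremum defining $m$ is attained. The left tail needs only a second moment.

**Theorem 2 (Gaussian universality).** Assume only that $\sigma^2=1$, and let $M_n^G$ be the statistic for standard Gaussian noise. Then $\sup_x|P(M_n\le x)-P(M_n^G\le x)|\to0$ if and only if $Ee^{tX}\le e^{t^2/2}$ for all $t\ge0$ and the following holds:

| dimension | condition |
|---|---|
| $d=1$ | $X$ is Gaussian |
| $d=2$ | $EX^3=0$ and $EX^4=3$ |
| $d=3$ | $EX^3=0$ |
| $d\ge4$ | $P(X<-y)=o(y^{-2d/(d-1)})$ as $y\to\infty$ |

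When $m=1$, call $s_0>0$ a *contact point* if $\varphi(s_0)=s_0^2/2$. At such a point $\varphi'(s_0)=s_0$. For lattice $X$ we write $X\in a+h\mathbb Z$ with $h$ maximal.

**Theorem 3 (existence of a limit law).** Let $m=1$ and $\limsup_{t\to\infty}2\varphi(t)/t^2<1$. (The latter holds if $X$ is bounded above.)

(a) If $X$ is non-lattice or has no contact point, there are $x_n$ with $N\Lambda(x_n)\to1$, and $P(x_n(M_n-x_n)\le y)\to\exp(-e^{-y})$.

For (b) and (c), assume also that $\sigma^2<1$, that there is exactly one contact point $s_0$, and that $v=\varphi''(s_0)<1$. Put $c_0=2/(s_0^2\sqrt{1-v})$.

(b) If $X$ is non-lattice and $d\in\{2,3\}$, then
$$P\big(\tfrac12M_n^2-\log N-(d-1)\log\log\log N\le y\big)\to\exp\big(-c_0e^{-y}/(d-1)!\big).$$

(c) Let $d=1$, let $X$ be lattice, and put $\rho=(s_0/2-a)/h$. Then
$$P(\tfrac12M_n^2-\log n\le y)=\exp\big(-c_0\,\theta(s_0,1)^2\,\Pi(y+\log n)\,e^{-y}\big)+o(1).$$
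If $\rho$ is irrational, then $\Pi\equiv1$ and the limit is Gumbel. If $\rho$ is rational with reduced denominator $k$, then, with $\omega=s_0h/k$,
$$\Pi(u)=\sum_{\lambda\in(2\pi/\omega)\mathbb Z}\frac{e^{i\lambda u}}{(1-i\lambda)\sqrt{1+i\lambda v/(1-v)}},$$
and no affine normalization of $M_n$ has a nondegenerate limit.

Both cases of (c) occur (Section 6). In particular, the belief stated in [7] is correct for Bernoulli($p$) noise with $p<1/2$, but false in general.

**Theorem 4 (every finite-variance law).** Let $U_n=\max_{z\in(0,n]^d}X_z$.

(a) $T_n-M_n=O_P(N^{-1/2+\varepsilon})$ for every $\varepsilon>0$.

(b) If $M_n^-$ is the statistic of $(-X_z)$, then $P(M_n\le x,M_n^-\le y)-P(M_n\le x)P(M_n^-\le y)\to0$ uniformly in $x,y$.

(c) If $R(y)=-\log P(X\ge y)$ is regularly varying with index in $[0,2)$, then $P(M_n=U_n)\to1$.

(d) Every nondegenerate limit of an affine normalization of $M_n$ is of Gumbel or Fréchet type. A Fréchet limit of index $\alpha$ exists if and only if $P(X>y)$ is regularly varying with index $-\alpha$.

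Part (a) transfers the limit theorems to $T_n$. Part (b), stated without proof in [7] for $d=1$, handles the two-sided statistics. Part (c) covers power-law, lognormal, gamma and Poisson tails. I do not treat infinite variance, and for $m=\infty$ I obtain an explicit approximation only under (c).

The proof of Theorem 1 counts each cluster of exceedances by its best box on a randomly shifted grid. Discretization goes back to Pickands. Exponential tilting and Wiener–Hopf constants are standard in this subject [5, 7]. Number-theoretic effects like that in Theorem 3(b) appear in Jiang's work on unnormalized sums [10].

## 3. Preliminaries

The letters $c,C$ denote positive constants, and "whp" means with probability tending to one.

By convex duality, $\inf_{s>0}\varphi^*(s)/s^2=1/(2m)$. Given $c<m$, choose $u>0$ with $\varphi^*(u)<u^2/(2c)$. Cramér's theorem gives, for large $x$,
$$p_V(x)\ge e^{-x^2/(2c)}\quad\text{when }V=\lfloor x^2/u^2\rfloor+1. \tag{1}$$
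Using disjoint boxes of shape $(V,1,\dots,1)$, we get $M_n^2\ge2c\log N$ whp for every $c<m$.

We use Spitzer's formula [11, Ch. XII]. For a random walk $W$,
$$P(W_k\le0\ \forall k\ge1)=\exp\Big(-\sum_{k\ge1}k^{-1}P(W_k>0)\Big). \tag{2}$$
The same holds with $(<,\ge)$ in place of $(\le,>)$.

Let $M_n^L$ be the maximum over boxes with all sides at most $L$.

**Lemma 1.** Let $L\le b\le n$, and place $\lfloor n/b\rfloor^d$ adjacent disjoint blocks of side $b$ in the cube. With probability at least $1-d(L/b+b/n)$, $M_n^L$ is attained inside a block.

*Proof.* Wrap the cube into a torus. Among the toric boxes with sides at most $L$, choose a maximizer uniformly at random. Its position is uniform given its shape, so it lies in a block with the stated probability. ∎

**From here to the end of Section 4, $m=1$.** Chernoff's bound gives, for $c_z\ge0$ and $y\ge0$,
$$P\Big(\sum c_zX_z\ge y\Big)\le\exp\Big(-\frac{y^2}{2\sum c_z^2}\Big). \tag{3}$$
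For standard Gaussian $X$, $\theta(s,w)$ depends only on $\tau=ws^2$. Call this value $\theta_G(\tau)$.

**Lemma 2.** Put $\tau=ws^2$. All limits below are uniform in the remaining parameters.

(a) $1-e^{-\tau/8}\le\theta(s,w)\le\min(1,C\tau)$.

(b) $\theta(s',w)/\theta(s,w)\to1$ as $s'/s\to1$.

(c) $\theta(s,w)/\tau$ tends to a positive constant as $\tau\to0$.

(d) If $\sigma=1$, then $\theta(s,w)/\theta_G(\tau)\to1$ as $s\to0$.

*Proof.* Let $e_k$ be the $k$th expectation in the definition of $\theta$. The function $\min(1,e^u)$ is 1-Lipschitz and at most $e^{u/2}$. Hence
$$1-\sqrt{k\tau}-k\tau/2\le e_k\le e^{-k\tau/8},$$
which gives (a).

For (b), (c) and (d), compare $\sum e_k/k$ with $\sum e_k'/k$, where $e_k'$ is respectively the term for $s'$, the number $e^{-k\tau}$, and the Gaussian term. Indices with $k\tau\notin[\varepsilon,1/\varepsilon]$ contribute $O(\sqrt\varepsilon)$ to the difference. Over the other indices, $\sum1/k\le C_\varepsilon$. There the Lipschitz property gives (b). Also, as $s\to0$, the central limit theorem replaces $e_k$ uniformly by its $N(0,\sigma^2)$ version, a continuous function of $k\tau$. This gives (d), and it gives (c) by a Riemann sum. ∎

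Since $w_is^2=x^2/\ell_i$, part (a) yields, for $L\ge1/2$,
$$\Theta_\ell\asymp\prod_i\min(1,x^2/\ell_i)^2,\qquad \sum_{\ell:\ \max\ell_i\ge L}\Theta_\ell\le\frac{Cx^{2d+2}}L. \tag{4}$$
Together with (1) and (3), this shows that $\Lambda(x)=e^{-x^2/2+o(x^2)}$.

Let $t$ solve $\varphi'(t)=s$, and let $Q$ be the product law with marginal $e^{tX-\varphi(t)}dP$. We use the Bahadur–Rao theorem in Petrov's uniform form [12]. As $V\to\infty$, uniformly for $s$ in compact subsets of $\varphi'((0,\infty))$,
$$P(S_V>Vs)\sim\frac{\kappa\,e^{-V\varphi^*(s)}}{t\sqrt{2\pi V\varphi''(t)}}. \tag{5}$$
Here $\kappa=1$ for non-lattice $X$. For lattice $X$,
$$\kappa=g_{th}\big(V(s-a)/h\big),\qquad g_c(u)=\frac{ce^{c\{u\}}}{e^c-1},$$
where $\{u\}$ is the fractional part.

**Lemma 3.** Let $x\to\infty$ and $s=x/\sqrt V\to s_0$, where $s_0$ is zero or a contact point.

(a) If $s_0=0$, then (5) holds with $\kappa=1$.

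(b) Let $|I|=V$, and condition on $Z(I)>x$. Then $x(Z(I)-x)$ is tight. For $F\subset I$ with $|F|\le V/2$, the law of $(X_z)_{z\in F}$ has density at most $C$ with respect to $Q$. If $|F|=O(s^{-2})$, its total variation distance from $Q$ tends to zero.

*Proof.* Put $f(u)=e^{-u}1_{u>0}$ and $H_k(y)=E_Qf(t(S_k-ks)+y)$. By tilting,
$$p_V(x)=e^{-V\varphi^*(s)}H_V(0),$$
and the density in (b) equals $H_{V-|F|}\big(t(S(F)-s|F|)\big)/H_V(0)$.

We have $t\asymp s$, $\varphi''(t)\asymp1$ and $tE_Q|X-s|^3=O(1)$. If $s_0=0$, the last quantity tends to zero by dominated convergence, because $t|X|^3e^{tX}\le X^2$ on $\{X<0\}$.

Let $V/2\le k\le V$. By Berry–Esseen, $t(S_k-ks)$ is within Kolmogorov distance $O(1/x)$ of a centered normal law with variance $t^2k\varphi''(t)\asymp x^2$. The distance is $o(1/x)$ if $s_0=0$. Since $f$ has integral 1 and total variation 2, we get $\sup_yH_k(y)\le C/x$.

If $s_0=0$, we also get $H_k(y)\sim(2\pi t^2V\varphi''(t))^{-1/2}$ for $k\sim V$ and bounded $y$. This proves (a). If $s_0>0$, the same relation with the factor $\kappa$ follows from (5) and the identity $H_k(y)=e^{k\varphi^*(s)-y}P(S_k>ks-y/t)$. In the density the two factors $\kappa$ agree asymptotically, because $S(F)\in a|F|+h\mathbb Z$ in the lattice case.

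Thus $H_V(0)\asymp1/x$, and the density is bounded. If $|F|=O(s^{-2})$, then $t(S(F)-s|F|)$ is tight under $Q$, so the density tends to 1 in $Q$-probability. Finally, the conditional probability that $t(S(I)-Vs)>u$ equals $e^{-u}H_V(-u)/H_V(0)\le Ce^{-u}$. ∎

Since $(\varphi^*)'(s)=t\sim s/\sigma^2$ as $s\to0$, part (a) has the following consequence. Given $\varepsilon>0$, for all sufficiently small $s$ and large $x$,
$$p_V(x-y/x)\le(1+\varepsilon)e^{Cy}p_V(x),\qquad0\le y\le x. \tag{6}$$

We also record the following fact.

**(R)** Suppose $p_V(x)=e^{-x^2/2+o(x^2)}$ and $s\to s_0<\infty$. Then either $s_0$ is a contact point, or $s_0=0$ and $\sigma=1$. In both cases $t\sim s$ and $\varphi(t)\sim s^2/2$.

Indeed, the bound $p_V(x)\le e^{-x^2+V\varphi(s)}$ forces $2\varphi(s)/s^2\to1$.

## 4. Proof of Theorem 1

### 4.1. A random grid

Let $0<\eta\le1/4$. Define the *mesh* $r(l)$ as the largest power of two not exceeding $\max(1,\eta l/x^2)$. Choose offsets $\alpha_i,\beta_i$ ($i\le d$) independently and uniformly modulo a power of two larger than all meshes in use.

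A box $\prod(j_i,j_i']$ of shape $\ell$ is a *grid box* if $j_i\equiv\alpha_i$ and $j_i'\equiv\beta_i$ modulo $r_i=r(\ell_i)$ for every $i$. This has probability
$$\pi_\ell=\prod r_i^{-2}\le C\eta^{-2d}\Theta_\ell. \tag{7}$$

Given any box $J$, round its endpoints inward to the required residues, using the meshes of $J$. The resulting box $I$ is a grid box, because its meshes divide those of $J$. Its sides $\ell_i$ are at least half those of $J$. Moreover $I\subseteq J\subseteq I^+$, where $I^+$ is obtained by moving each face of $I$ outward by $\lfloor2\eta\ell_i/x^2\rfloor$. If $I\ne J$, then some mesh of $J$ exceeds 1, so $I$ has $s^2\le\eta$.

Let $Y_I\ge0$ be the maximum of $S(J\setminus I)$ over boxes $J$ with $I\subseteq J\subseteq I^+$. It is independent of $Z(I)$, and $Z(J)>x$ implies $Z(I)>x-sY_I/x$.

For $\lambda>0$, the process $e^{\lambda S(J\setminus I)/2}$ is a submartingale in the position of any one face. So is its maximum over the positions of the other faces. Applying Doob's $L^2$ inequality $2d$ times gives
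$$Ee^{\lambda Y_I}\le16^de^{\lambda^2|I^+\setminus I|/2}.$$
As $s^2|I^+\setminus I|\le C\eta$, Chernoff's bound yields
$$P(sY_I>y)\le Ce^{-cy^2/\eta},\qquad P(Z(I)>x-sY_I/x)\le Ce^{-x^2/2}. \tag{8}$$
Take $\eta=1/4$, sum over grid boxes, and use (4) and (7). For $L\ge1$ we obtain
$$P\big(\text{some box in the cube with a side}\ge L\text{ has }Z>x\big)\le\frac{CNx^{2d+2}e^{-x^2/2}}L. \tag{9}$$

### 4.2. Reduction to one block

Put
$$L=\big\lceil x^{2d+3}\max(1,e^{-x^2/2}/\Lambda(x))\big\rceil,\qquad b=L^2.$$
Then $b=e^{o(x^2)}$, and the right side of (9) is $o(N\Lambda(x))$. We shall prove that
$$q(x):=P(M_b^L>x)\sim b^d\Lambda(x),\qquad x\to\infty. \tag{10}$$

This implies the theorem. Indeed, for $\log N\le x^2\le4\log N$ we have $b=n^{o(1)}$, and Lemma 1 gives, uniformly,
$$P(M_n^L\le x)=(1-q(x))^{\lfloor n/b\rfloor^d}+o(1)=e^{-N\Lambda(x)}+o(1).$$
Where $N\Lambda(x)$ stays bounded, (9) lets us replace $M_n^L$ by $M_n$. Where $N\Lambda(x)\to\infty$, we use $M_n\ge M_n^L$. Below this range of $x$, both terms in the theorem tend to 0 uniformly. Above it, both tend to 1.

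Now fix a small $\eta_0$, and let $\eta=2^U\eta_0$ with $U$ uniform on $[0,1]$. Let $\mathcal G$ be the set of grid boxes in $(0,b]^d$ with sides at most $L$. A box in this block with sides at most $L$ is *good* if it satisfies the following conditions, and *bad* otherwise.

* **(G1)** Its sides are at most $L/2$, and it is at distance at least $L$ from the complement of the block.
* **(G2)** $p_V(x)\ge L^{-d-1}e^{-x^2/2}$.
* **(G3)** For each $i$, $r$ is constant on $[\ell_i(1-1/x),\ell_i(1+1/x)]$.
* **(G4)** $X$ is Gaussian, or $|V-x^2/s_0^2|>K$ for every contact point $s_0\in[1/K,K]$.

If $K=K(x)\to\infty$ slowly enough, then
$$E\sum_{I\text{ bad}}\Theta_\ell\,p_V(x)=o(b^d\Lambda(x)),\qquad E\sum_{I\text{ good}}\Theta_\ell\,p_V(x)\sim b^d\Lambda(x). \tag{11}$$
To see this, treat the conditions in turn. For (G1), use (4) and $L=o(b)$. The shapes violating (G2) contribute at most $e^{-x^2/2}/L=o(\Lambda(x))$ per site. Each shape violates (G3) with probability $O(1/x)$.

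For (G4), let $X$ be non-Gaussian with a contact point $s_0$. By analyticity, $[1/K,K]$ contains finitely many contact points. So for fixed $K$ only $O(1)$ volumes are excluded. By the divisor bound each has $x^{o(1)}$ shapes, and by (5) each shape contributes $O(e^{-x^2/2}/x)$. On the other hand, the shapes $(V,1,\dots,1)$ with $|V-x^2/s_0^2|\le x$ have $V\varphi^*(s)=x^2/2+O(1)$. By (4) and (5) they give $\Lambda(x)\ge ce^{-x^2/2}$. This proves (11).

### 4.3. The probability of being the best box

**Proposition.** As $x\to\infty$, uniformly over grids, good boxes $I\in\mathcal G$ and $x'\in[x-1/x,x]$,
$$P\big(I\text{ maximizes }Z\text{ over }\mathcal G\ \big|\ Z(I)>x'\big)\sim\prod_i\theta(s,r_iw_i)^2.$$
The same holds for the event that $I$ is the unique maximizer.

*Proof.* Put $\tau_i=r_iw_is^2=r_ix^2/\ell_i\ge\eta_0/2$. The right side is bounded below, so an additive error $o(1)$ suffices. Pass to a subsequence along which $s\to s_0\in[0,\infty]$ and $\tau_i\to\tau_i^0\in(0,\infty]$.

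By (G2), $p_V(x)=e^{-x^2/2+o(x^2)}$, so (R) applies. If $0<s_0<\infty$ and $X$ is not Gaussian, (G4) gives $V|s-s_0|\to\infty$. These properties persist when $x$ is replaced by $x'$. In view of Lemma 2(b), we may therefore write $x$ for $x'$. Let $P^*$ denote the conditional law.

*Step 1: competitors that are not close.* Let $\delta=1/(100d)$. Call $J$ *close* to $I$ if it is obtained by moving each face of $I$ in direction $i$ by at most $\delta\ell_i$. If $J$ is not close, then
$$\varrho:=\frac{|I\cap J|}{\sqrt{|I||J|}}\le(1+\delta)^{-1/2}.$$
Applying (3) to $Z(I)+Z(J)$ gives
$$P(Z(I)>x,\ Z(J)>x)\le e^{-x^2/(1+\varrho)}\le e^{-(1/2+c)x^2}. \tag{12}$$
The block contains only $e^{o(x^2)}$ boxes, so these competitors may be ignored under $P^*$. By (3) we may also assume that $Z(I)\le1.1x$.

For close $J$, put $a_J=Z(I)/(\sqrt{|I|}+\sqrt{|J|})\in[s/3,2s/3]$. We have the identity
$$\sqrt{|J|}\,(Z(J)-Z(I))=\sum_{J\setminus I}(X_z-a_J)-\sum_{I\setminus J}(X_z-a_J). \tag{13}$$
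Thus $Z(J)\ge Z(I)$ implies
$$\Gamma_J:=\sum_{J\setminus I}(X_z-s/3)+\sum_{I\setminus J}(2s/3-X_z)\ge0.$$

*Step 2: reduction to finitely many competitors.* Let $\Delta(J)$ be the largest face displacement, where a displacement in direction $i$ is measured in units of $\ell_i/x^2$. Then $s^2|I\triangle J|\ge\Delta(J)/2$. For close grid boxes the displacements are multiples of $r_i/2$. So at most $C_{\eta_0}(1+u)^{2d}$ of them have $\Delta(J)\le u$. We claim that
$$\lim_{B\to\infty}\limsup P^*\big(\Gamma_J\ge0\text{ for some close }J\in\mathcal G\text{ with }\Delta(J)>B\big)=0. \tag{14}$$

Suppose first that $s_0<\infty$. By Lemma 3(b), at the cost of a constant factor we may give the sites of $I\setminus J$ the law $Q$. The sites of $J\setminus I$ are independent of the conditioning. Apply Chernoff's bound with parameter $s/3$. Each site of $J\setminus I$ contributes the exponent $\varphi(s/3)-s^2/9\le-s^2/18$. By (R), each site of $I\setminus J$ contributes
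$$2s^2/9+\varphi(t-s/3)-\varphi(t)\le-(1/18+o(1))s^2.$$
Hence $P^*(\Gamma_J\ge0)\le Ce^{-\Delta(J)/40}$, and (14) follows.

Now suppose that $s_0=\infty$, so $V=o(x^2)$. By (3), $Ee^{cX_+^2}<\infty$ for every $c<1/2$. Markov's inequality gives
$$P\Big(\sum_I(X_z)_+^2>(1+\varepsilon)x^2\Big)\le C_\varepsilon^Ve^{-(1+\varepsilon/2)x^2/2}=o(p_V(x)).$$
Off this event, $S(I)>Vs$ implies $V^{-1}\sum_I((X_z)_+/s-1)^2\le\varepsilon$. With $\xi_z=(1-X_z/s)_+$, it follows that
$$V^{-1}\sum_I\xi_z\le V^{-1}\sum_I(X_z/s-1)_+\le\sqrt\varepsilon.$$
So the average of $\xi$ over $I$ tends to zero in $P^*$-probability.

Under $P^*$ the variables in $I$ are exchangeable. Given their unordered values, the averages of $\xi$ over the first $k$ layers from a fixed face form a nonnegative reverse martingale in $k$. By the maximal inequality, whp all these averages, for all faces, are at most $1/(12d)$.

The set $I\setminus J$ is a union of at most $2d$ such slabs. So whp, simultaneously for all close $J$, we have $\sum_{I\setminus J}\xi_z\le|I\setminus J|/6$, and hence
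$$\Gamma_J\le\sum_{J\setminus I}(X_z-s/3)-\frac s6|I\setminus J|.$$
The right side is nonnegative with probability at most $e^{-s^2|I\triangle J|/18}$. This proves (14).

Fix $B$, not a multiple of any finite $\tau_i^0$. By (G1) and (G3), the competitors with $\Delta(J)\le B$ are exactly the boxes obtained by moving each face $f$, in direction $i$, outward by $k_fr_i$, where $k_f\in\mathbb Z$ and $|k_f|\le B/\tau_i$. Call direction $i$ *active* if $\tau_i^0<\infty$. In an inactive direction no face moves, and $\theta(s,r_iw_i)\to1$. This finishes the proof when no direction is active, and in particular when $s_0=\infty$.

*Step 3: the case $s_0=0$.* The moves involve $O(s^{-2})$ sites. By Lemma 3(b), these may be taken independent, with law $Q$ inside $I$ and law $P$ outside. Also $a_J/s\to1/2$ in probability.

Multiply (13) by $s$. The sites within reach of faces in two different directions number $O(s^{-2}x^{-2})$. Their contribution tends to zero by Chebyshev's inequality. The remaining sites form disjoint slabs, each with $(1+o(1))\tau_i^0/s^2$ sites. By (R) and the third-moment estimate in Lemma 3, the contribution of each added or removed slab converges in law to $N(-\tau_i^0/2,\tau_i^0)$.

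The limit field is therefore $\sum_fW_f(k_f)$, where the $W_f$ are independent two-sided Gaussian random walks with these increments and $W_f(0)=0$. Ties have probability zero. The origin is the maximizer exactly when every $W_f$ is negative away from $0$. By (2), as $B\to\infty$ the probability of this for one face tends to
$$\exp\Big(-2\sum_kk^{-1}\Phi\big(-\sqrt{k\tau_i^0}/2\big)\Big)=\theta_G(\tau_i^0),$$
where $\Phi$ is the standard normal distribution function. Lemma 2(d) concludes this case.

*Step 4: the case $0<s_0<\infty$.* In an active direction $r_iw_i$ is bounded. Since $w_iw_j\ge V\to\infty$ for $i\ne j$, only one direction is active. We may assume that $r_iw_i=w$ is constant.

Only boundedly many sites are involved. Their law converges in total variation to the product of $P$ outside $I$ and $Q_0$ inside, where $dQ_0=e^{s_0X-s_0^2/2}dP$. For each of the two faces, let $W_f(k)$ be the sum of $X_z-s_0/2$ over the added sites if $k>0$, and minus that sum over the removed sites if $k<0$.

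Lemma 3(b) gives $a_J=s/2+O_P(1/V)$. So whp (13) has the sign of $W_1(k_1)+W_2(k_2)$ whenever this sum is nonzero. For Gaussian $X$ and $J\ne I$, the sum is almost surely nonzero.

For other $X$ we have $V|s-s_0|\to\infty$. Suppose that $s>s_0$ along the subsequence. Then $a_J>s_0/2$ whp, so a zero sum is resolved strictly in favour of the smaller box when $|J|\ne|I|$. Up to probability $o(1)$, both events in the proposition therefore reduce to
$$W_f(k)\le0\ \text{ for }k>0,\qquad W_f(k)<0\ \text{ for }k<0\qquad(f=1,2).$$
Indeed, if these conditions fail, moving a single face strictly improves $I$. If they hold, a zero sum can occur only for $J\supseteq I$.

By (2), as $B\to\infty$ the probability for one face tends to
$$\exp\Big(-\sum_kk^{-1}\big[P(S_{kw}>kws_0/2)+Q_0(S_{kw}\le kws_0/2)\big]\Big)=\theta(s_0,w).$$
If $s<s_0$, the strict and weak inequalities are exchanged. The value is unchanged, because the likelihood ratio equals 1 on $\{S_{kw}=kws_0/2\}$. ∎

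### 4.4. Proof of (10)

For each $i$, either $r_i=1$ or $r_iw_is^2\le\eta$. Lemma 2(c) therefore gives
$$\pi_\ell\prod_i\theta(s,r_iw_i)^2=(1+o_{\eta_0}(1))\,\Theta_\ell, \tag{15}$$
where $o_{\eta_0}(1)\to0$ as $\eta_0\to0$, uniformly in $x$ and $\ell$.

*Lower bound.* The events "$Z(I)>x$ and $I$ is the unique maximizer over $\mathcal G$" are disjoint. Sum over good $I\in\mathcal G$ and average over the grid. The Proposition, (11) and (15) give
$$\liminf\frac{q(x)}{b^d\Lambda(x)}\ge1-o_{\eta_0}(1).$$

*Upper bound.* Fix $\varepsilon\in(0,1)$. Take $\eta_0$ so small that (6) holds for $s^2\le3\eta_0$. Put $x_I=x-\varepsilon/x$ for boxes with $s^2\le3\eta_0$, and $x_I=x$ for the others. Then $p_V(x_I)\le(1+C\varepsilon)p_V(x)$.

By (12), we may discard the event that two boxes that are not close both exceed $x-\varepsilon/x$. Suppose $M_b^L>x$, and round an exceeding box inward. Then one of the following holds.

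1. Some maximizer $I$ over $\mathcal G$ has $Z(I)>x_I$.
2. Some $I\in\mathcal G$ with $s^2\le\eta$ satisfies $x-sY_I/x<Z(I)\le x-\varepsilon/x$.

Indeed, if the exceeding box is a grid box, then case 1 holds. Otherwise its rounding has $s^2\le\eta$. If that rounding exceeds $x-\varepsilon/x$, every maximizer is close to it and so has $s^2\le3\eta_0$.

By the Proposition, (7), (11) and (15), case 1 has probability at most
$$(1+C\varepsilon+o_{\eta_0}(1)+o(1))\,b^d\Lambda(x).$$
In case 2 we have $sY_I>\varepsilon$. By independence, (6) and (8), its probability for a given $I$ is at most
$$Cp_V(x)\,E[e^{CsY_I};sY_I>\varepsilon]+P(sY_I>x)\le Cp_V(x)e^{-c\varepsilon^2/\eta_0}+Ce^{-cx^2/\eta_0}.$$
For small $\eta_0$, (7) bounds the total by $(C\eta_0^{-2d}e^{-c\varepsilon^2/\eta_0}+o(1))\,b^d\Lambda(x)$.

Let $x\to\infty$, then $\eta_0\to0$, then $\varepsilon\to0$. This proves (10) and Theorem 1. ∎

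## 5. Proof of Theorem 2

By (1), the condition $m=1$ is necessary, so assume it. Put $D(t)=t^2/2-\varphi(t)\ge0$. By Theorem 1, universality is equivalent to $\Lambda\sim\Lambda_G$, where
$$\Lambda_G(x)=\Phi(-x)\Big(\sum_{l\ge1}\theta_G(x^2/l)^2\Big)^d\asymp x^{2d-1}e^{-x^2/2}.$$

**The case $d=1$.** We have
$$\int_0^\infty ue^{ux}p_V(x)\,dx\le Ee^{uS_V/\sqrt V}=e^{u^2/2-VD(u/\sqrt V)}.$$
For $x\in[u,u+1]$ we have $x^2/2\le ux-u^2/2+1/2$. So (4) gives
$$\int_u^{u+1}e^{x^2/2}\Lambda(x)\,dx\le\frac Cu\sum_V\min(1,u^2/V)^2e^{-VD(u/\sqrt V)}.$$
If $X$ is not Gaussian, the zeros of $D$ in $(0,\infty)$ are isolated. Dominated convergence in the variable $V/u^2$ then shows that the right side is $o(u)$. For $\Lambda_G$ the integral is of order $u$, so universality fails.

**The case $d\ge2$.** Put $\gamma=2d/(d-1)$. By Lemma 3(a), there is $s_1>0$ such that $p_V(x)\le C\Phi(-x)$ for $s\le s_1$. The shapes with $s>s_1$ number $O(x^2\log^{d-1}x)$, so by (3) they contribute $o(\Lambda_G)$. By (4), the shapes outside $[x^2/K,Kx^2]^d$ thus contribute at most $(C/K+o(1))\Lambda_G$ to either sum.

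Inside that range, $s\asymp x^{1-d}$ and $V\asymp s^{-\gamma}$. By Lemmas 2(d) and 3(a), the ratio of corresponding terms of $\Lambda$ and $\Lambda_G$ is
$$(1+o(1))\,e^{-V(\varphi^*(s)-s^2/2)}.$$
Here $D(s)\le\varphi^*(s)-s^2/2\le D(t)$ and $t\sim s$. Hence $D(t)=o(t^\gamma)$ as $t\downarrow0$ is sufficient.

Next put $\psi(u)=e^u-1-u-u^2/2$. Then
$$D(t)=-E\psi(tX)+t^4/8+o(t^4).$$
We have $E\psi(tX_+)=O(t^3)$, and $-\psi(u)\asymp\min(u^2,|u|^3)$ for $u\le0$. There are three cases.

* If $EX_-^3=\infty$, then $D(t)\asymp E\min(t^2X_-^2,t^3X_-^3)$ and $D(t)/t^3\to\infty$.
* If $EX^3$ is finite and nonzero, then $D(t)\sim-t^3EX^3/6$.
* If $EX^3=0$, then Fatou's lemma applied to $\psi(u)-u^3/6\ge0$, together with $D\ge0$, gives $EX^4\le3$. Dominated convergence then gives $D(t)/t^4\to(3-EX^4)/24$.

So either $D(t)=o(t^4)$, or $D$ is comparable near $0$ to an increasing function. If $D(t)=o(t^\gamma)$ fails, there are therefore $t_j\to0$ with $D\ge ct_j^\gamma$ on $[t_j,2t_j]$. Take $x^{1-d}=t_j$. The shapes in $[4^{-1/d}x^2,x^2]^d$ carry a fixed positive fraction of $\Lambda_G$, and they have $VD(s)\ge c/4$. Thus $\Lambda\not\sim\Lambda_G$.

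It remains to identify the condition $D(t)=o(t^\gamma)$ with the table. For $\gamma=4$ and $\gamma=3$ this follows from the three cases. For $2<\gamma<3$, the relation $E\min(t^2X_-^2,t^3X_-^3)=o(t^\gamma)$ is equivalent to $P(X<-y)=o(y^{-\gamma})$. One direction is Markov's inequality, and the other is integration by parts. ∎

## 6. Proof of Theorem 3

**(a)** The shapes satisfying (G2) carry a fraction $1-o(1)$ of $\Lambda(x)$. For them $s$ is bounded, by the hypothesis at infinity and the bound $p_V(x)\le e^{-x^2+V\varphi(s)}$. By (R), (5) and Lemma 3(a), formula (5) applies to them with $\kappa=1$ and $t\sim s$.

So replacing $x$ by $x+y/x$ multiplies each of these terms by $e^{-y}+o(1)$, uniformly for bounded $y$. The same argument applies with the two levels exchanged. Hence $\Lambda(x+y/x)/\Lambda(x)\to e^{-y}$ locally uniformly in $y$. Take $x_n=\sup\{x:N\Lambda(x)\ge1\}$ and apply Theorem 1.

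**A common estimate for (b) and (c).** Outside a small neighbourhood of $s_0$ we have $\varphi^*(s)\ge(1/2+c)s^2$, so those shapes are negligible. Near $s_0$,
$$\varphi^*(s)-s^2/2\sim(1/v-1)(s-s_0)^2/2.$$
Put $\zeta=x-s_0\sqrt V$. By (5), for bounded $\zeta$,
$$p_V(x)\sim\kappa\,\frac{e^{-x^2/2}}{x\sqrt{2\pi v}}\,e^{-(1/v-1)\zeta^2/2}. \tag{16}$$
Throughout the neighbourhood, $p_V(x)\le Cx^{-1}e^{-x^2/2-c\zeta^2}$. For bounded $\zeta$, consecutive values are $(1+o(1))s_0^2/(2x)$ apart. With $\kappa=1$, the sum of (16) over $V$ is therefore asymptotic to $c_0e^{-x^2/2}$.

**(b)** Let $\nu_d(V)$ be the number of shapes of volume $V$. By Lemma 2(a), $1-\Theta_\ell\le2\sum_ie^{-w_is^2/8}$. At most $w^{d-1}$ shapes of a given volume have $w_i=w$. So the sum of $\Theta_\ell$ over the shapes of volume $V$ is $\nu_d(V)+O(1)$.

For $d=2,3$ it is known [13, Ch. XII] that
$$\sum_{V\le u}\nu_d(V)=uP_d(\log u)+O(u^{1/2-c}),$$
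where $P_d$ is a polynomial of degree $d-1$ with leading coefficient $1/(d-1)!$. Over windows of length $\varepsilon x$ with $V\asymp x^2$, the average of $\nu_d$ is thus asymptotic to $(\log x^2)^{d-1}/(d-1)!$. Hence
$$\Lambda(x)\sim\frac{c_0}{(d-1)!}(\log x^2)^{d-1}e^{-x^2/2},$$
and (b) follows from Theorem 1.

**(c)** Here $\Theta_\ell\to\theta(s_0,1)^2$ and $\kappa\sim g_{s_0h}((x\sqrt V-aV)/h)$. We have the exact identity
$$\frac{x\sqrt V-aV}h=\rho V+\frac{x^2-\zeta^2}{2s_0h}.$$
For bounded $\zeta$, the last term changes by $o(1)$ over any fixed number of consecutive $V$.

If $\rho$ is irrational, Weyl's equidistribution theorem, which is uniform in the shift, lets us replace $\kappa$ by $\int_0^1g_{s_0h}=1$.

If $\rho$ has reduced denominator $k$, average over $k$ consecutive values of $V$. Summing a geometric series gives $k^{-1}\sum_{j=0}^{k-1}g_{s_0h}(u+j/k)=g_\omega(ku)$. The resulting Riemann sums have integrands of locally bounded variation, uniformly in $x$. Thus
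$$\Lambda(x)\sim c_0\,\theta(s_0,1)^2\,\Pi(x^2/2)\,e^{-x^2/2},\qquad\Pi(u)=E\,g_\omega\Big(\frac{u-G^2/2}\omega\Big),$$
where $G$ has law $N(0,v/(1-v))$.

The Fourier coefficient of $g_\omega(u/\omega)$ at frequency $\lambda$ is $(1-i\lambda)^{-1}$. This gives the stated series, and shows that $\Pi$ is positive, continuous and nonconstant.

Along a subsequence with $\log n\to0$ modulo $\omega$, the variable $\sqrt{2\log n}\,(M_n-\sqrt{2\log n})$ has limiting distribution function $\exp(-c\,\Pi(y)e^{-y})$. This is neither of Gumbel nor of Fréchet type. Convergence of types and Theorem 4(d), proved independently below, exclude a limit along the full sequence. ∎

**Both cases occur.** Without rescaling, $\rho=(\varphi'(t_*)/2-a)/h$, where $t_*$ maximizes $\varphi(t)/t^2$. In both examples below, $\varphi''(t)=c$ is a quadratic equation in $e^t$ or in $\cosh t$. By Rolle's theorem, $ct^2/2-\varphi(t)$ has at most two positive zeros, counted with multiplicity. A positive critical point of $\varphi(t)/t^2$ is therefore its unique maximizer, and it is nondegenerate.

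* Let $X$ be a centered Bernoulli($p$) variable with $p<1/2$. Its third cumulant is positive, so $m>\sigma^2$. The point $t_*=2\log((1-p)/p)$ is critical, and $\varphi'(t_*)=1-2p$. With $a=-p$ and $h=1$ we get $\rho=1/2$. There is no limit law.
* Let $P(X=1)=P(X=-1)=p/2$ and $P(X=0)=1-p$, with $p<1/3$. The fourth cumulant is positive, so $m>\sigma^2$. The number $\mu=2\rho\in(0,1)$ minimizes $\varphi^*(\mu)/\mu^2$, and it is analytic in $p$ by the implicit function theorem. It is not constant, because $\varphi^*(\mu)/\mu^2\sim\mu^{-1}\log(1/p)$ as $p\to0$ for each fixed $\mu\in(0,1]$. So the Gumbel limit holds for all $p\in(0,1/3)$ outside a countable dense set, and on that set there is no limit law.

## 7. Proof of Theorem 4

**Localization.** Fix $u\ge1$. Apply Bernstein's inequality to each of the at most $N^2$ boxes. With probability at least $1-N^{-2}$, all boxes satisfy
$$V^{-1/2}\sum_I\min(X_z,u)\le C\big(\sqrt{\log N}+uV^{-1/2}\log N\big). \tag{17}$$
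The left side is also at most $u\sqrt V$. On the same event, therefore,
$$Z(I)\le Cu\sqrt{\log N}+V^{-1/2}\sum_IX_z1_{X_z>u}. \tag{18}$$

If $m=\infty$, then $M_n/\sqrt{\log N}\to\infty$ in probability, by (1). Apply (17) simultaneously for all powers of two $u\le2N$, and choose $u\in[U_n,2U_n]$. Since $U_n\le M_n$, we find that
$$\text{if }m=\infty,\text{ then whp }Z(I)\le M_n/2\text{ for all }I\text{ with }|I|\ge\log^3N. \tag{19}$$
For every law and every $\varepsilon\in(0,1/2)$, there is $c\in(0,1)$ such that
$$\text{whp }Z(I)\le(1-c)M_n\text{ for all }I\text{ with }|I|\ge N^\varepsilon. \tag{20}$$
For $m=\infty$ this follows from (19). For $m=1$, use (1) and (9) with $L=n^\varepsilon$ and $x^2=(2-\varepsilon/d)\log N$.

**(a)** Let $T(I)$ be the quantity maximized in $T_n$. We have $\bar X=O_P(N^{-1/2})$ and $\max_IZ(I)^2\le\sum X_z^2=O_P(N)$. Hence $T(I)-Z(I)=O_P(N^{\varepsilon-1/2})$ uniformly over $|I|<N^\varepsilon$. For $N^\varepsilon\le|I|\le cN$, (20) gives $T(I)\le\sqrt{1-c}\,M_n+O_P(1)$.

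For $|I|>cN$, with the complement taken in the cube,
$$|T(I)|\le C|S(I^c)|/\sqrt{|I^c|}+O_P(1).$$
It suffices to show that the maximum of this ratio is $o_P(\sqrt{\log N})$.

Let $k\ge1$ be the largest distance between corresponding faces of $I$ and the cube. Then $|I^c|\ge kn^{d-1}$. By inclusion–exclusion, $S(I^c)$ is a signed sum of at most $3^d-1$ box sums. Each of these boxes is anchored at a corner of the cube and has a side of length at most $k$. Doob's inequality in each coordinate gives, for any centered i.i.d. array and $p\in\{2,4\}$,
$$E\max_{I:\ 2^j\le k<2^{j+1}}\big|S(I^c)/\sqrt{|I^c|}\big|^p\le CE|X|^p.$$
There are $O(\log N)$ values of $j$. Split $X$ into a bounded centered part and a centered remainder of variance at most $\delta^2$. The first part contributes $O_P(\log^{1/4}N)$. The second contributes at most $C\delta\sqrt{\log N}$ in $L^2$. As $\delta$ is arbitrary, (a) follows.

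**(b)** By (20), whp $M_n=M_n^L$ with $L=\lfloor\sqrt n\rfloor$, and likewise for $M_n^-$. Apply Lemma 1 with $b=\lfloor n^{3/4}\rfloor$ and $K=\lfloor n/b\rfloor^d$ blocks.

Let $q$ and $q'$ be the probabilities that a block has an exceedance of $x$ and of $y$ for the respective statistic. The first event is increasing and the second is decreasing. By Harris's inequality, their intersection has probability at most $qq'$. Up to $o(1)$, the joint distribution function thus lies between $(1-q-q')_+^K$ and $(1-q)^K(1-q')^K$. The difference of these bounds tends to zero as $K\to\infty$, uniformly in $q,q'$.

**(c)** We have $P(R(X)\ge y)\le e^{-y}$ and $R(y+1)\sim R(y)$. Hence $R(U_n)/\log N\to1$ in probability. Choose $u=u_n$ with $R(u)\sim(\log\log N)^2$, and choose $\beta\in(1,2)$ above the index of $R$. Potter's bound gives
$$R(y')/R(y)\le(1+o(1))(y'/y)^\beta,\qquad u\le y\le y'.$$
So $u\sqrt{\log N}=o_P(U_n)$. In particular $m=\infty$, by (9).

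For fixed $\varepsilon\in(0,1)$,
$$E\exp\big((1-\varepsilon)R(X)1_{X>u}\big)\le1+\varepsilon^{-1}e^{-\varepsilon R(u)}=1+o(\log^{-3}N).$$
There are $N^{1+o(1)}$ boxes with $V\le\log^3N$. By Markov's inequality, all of them satisfy $\sum_IR(X_z)1_{X_z>u}\le(1+o_P(1))\log N$. Potter's bound turns this into
$$\sum_{z\in I:\ X_z>u}(X_z/U_n)^\beta\le1+o_P(1).$$
Hölder's inequality and (18) now give $Z(I)\le(V^{1/2-1/\beta}+o_P(1))U_n$, uniformly over these boxes. Whp this is less than $U_n$ for all $V\ge2$. Together with (19), this proves (c).

**(d)** For fixed $c>0$, use the same blocks as in (b) for the cubes of sides $n$ and $\lfloor cn\rfloor$. This gives, uniformly in $x$,
$$P(M_{\lfloor cn\rfloor}\le x)=P(M_n\le x)^{c^d}+o(1).$$
Suppose that $(M_n-B_n)/A_n$ has a nondegenerate limit. By convergence of types, the limit is max-stable. Normalize it to be $\exp(-(1+\xi y)^{-1/\xi})$. Then
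$$A_{\lfloor cn\rfloor}/A_n\to c^{d\xi},\qquad (B_{\lfloor cn\rfloor}-B_n)/A_n\to(c^{d\xi}-1)/\xi.$$
The theory of extended regular variation [14, Appendix B.2] gives the following.

* If $\xi<0$, then $B_n$ converges and $A_n\to0$. This is impossible, since $M_n\to\infty$ in probability.
* If $\xi=1/\alpha>0$, then $B_n/A_n\to\alpha$ and $B_n=N^{1/\alpha+o(1)}$. So $P(M_n\le yB_n)\to\exp(-y^{-\alpha})$ for $y>0$.

In the second case $m=\infty$. Since $U_n\le M_n$, we have $P(X>B_n)=O(1/N)$, and hence $P(X>y)\le y^{-\alpha+o(1)}$. Take $u=B_n^{3/4}$. The expected number of pairs of values above $u$ lying in a common box of volume at most $\log^3N$ is at most $N^{-1/2+o(1)}$.

By (18) and (19), $M_n=U_n+o_P(B_n)$. So $U_n/B_n$ has a Fréchet limit. Since $(n+1)^d/n^d\to1$, Gnedenko's theorem [14, Ch. 1] shows that $P(X>y)$ is regularly varying with index $-\alpha$.

Conversely, if the tail is regularly varying, then $R$ is slowly varying. Part (c) and Gnedenko's theorem give the Fréchet limit. ∎
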